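# The chambers of the moduli spaces of $G$-constellations over $\mathbb A^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset \mathrm{GL}(2,\mathbb C)$ be any finite subgroup, of order $k$. We classify the chambers of generic stability conditions for $G$-constellations by means of rigid ideals. The ideal attached to a chamber gives both its moduli space and its tautological bundle. For abelian $G$ we enumerate the chambers by explicit sequences of characters. We prove that there are always at most $k!$ chambers, with equality exactly when $G$ is an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$ or $k=2$. Every other group has at most $8^k k^{2k/3}$ chambers.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Rigid ideals and tautological bundles. 4. The abelian case. 5. The non-abelian case. 6. Counting the chambers.

## 1. Introduction

Given a finite subgroup $G\subset\mathrm{GL}(n,\mathbb C)$, a $G$-constellation is a $G$-equivariant coherent sheaf on $\mathbb A^n$ whose global sections form the regular representation. Following King [Ki], Craw and Ishii [CI] attached to each generic stability condition $\theta$ a fine moduli space of stable $G$-constellations, together with a projective morphism
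$$\varepsilon\colon\mathcal M_\theta\longrightarrow \mathbb A^n/G .$$
For $G\subset \mathrm{SL}(n,\mathbb C)$ and $n\le3$ this is a crepant resolution [BKR, CI], and all projective crepant resolutions arise in this way [CI, Ya].

For $G\subset\mathrm{GL}(2,\mathbb C)$, Ishii [Is] showed that $\mathcal M_\theta$ is a resolution dominated by the maximal resolution. He proved that all such resolutions occur when $G$ is abelian or small, and Nimura [Ni] recently extended this to every $G$.

These results identify the surfaces $\mathcal M_\theta$, but one surface usually carries many different universal families. The families are indexed by the *chambers* of the space $\Theta^{\rm gen}$ of generic conditions. We denote the number of chambers by $N(G)$.

For an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$ of order $k$, Graffeo [Gr] described the chambers by combinatorial diagrams called stairs. He proved that $N(G)=k!$ and obtained each tautological bundle from a monomial ideal. For any finite subgroup of $\mathrm{SL}(2,\mathbb C)$ the chambers are Weyl chambers [Kr, CS]. Outside $\mathrm{SL}(2,\mathbb C)$ this description is not available. For abelian groups, Logvinenko [Lo] classified the natural families on a given resolution, without imposing stability. We know of no earlier classification of the chambers for general $G\subset \mathrm{GL}(2,\mathbb C)$.

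In this paper $G$ is an arbitrary finite subgroup of $\mathrm{GL}(2,\mathbb C)$. It may be non-abelian and it may contain reflections. The first main result shows that Graffeo's count is the extremal case of a general inequality.

**Theorem 6.1.** *If $G\subset\mathrm{GL}(2,\mathbb C)$ has order $k$, then $N(G)\le k!$. Equality holds if and only if $G$ is an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$ or $k=2$.*

The second shows that, for large $k$, no other group comes close.

**Theorem 6.2.** *If $G$ is not an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$, then $N(G)\le 8^k k^{2k/3}$. Moreover, every $G$ with $s$ irreducible representations satisfies $N(G)\le(37s)^s$.*

For abelian groups the enumeration is exact. It uses *admissible sequences* (Definition 4.6), which are lists of distinct characters produced by an elementary recursive rule.

**Theorem 4.7.** *If $G\subset\mathrm{GL}(2,\mathbb C)$ is abelian, its chambers are in explicit bijection with the admissible sequences.*

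For $G\subset\mathrm{SL}(2,\mathbb C)$ the admissible sequences are the $k!$ orderings of the characters.

All these results rest on Theorem 3.5, which holds for every $G$. It identifies the chambers with certain isolated $G$-fixed points of the Hilbert schemes of points of $\mathbb A^2$, twisted by linear characters. If $K_C$ is the ideal attached to the chamber $C$, then $\mathcal M_C$ is the whole Quot scheme of constellation quotients of $K_C$, and the tautological bundle is the pull-back of $K_C$ modulo torsion. This extends the formula of [Gr], which goes back to [GSV] for the unit ideal.

We do not obtain a closed formula for $N(G)$ in general. Nor do we determine the best exponent in the first part of Theorem 6.2; Example 6.4 shows that it is at least $1/2$.

Section 2 collects preliminaries, and Section 3 contains the classification. Sections 4 and 5 treat abelian and non-abelian groups, and Section 6 completes the counts.

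## 2. Preliminaries

Fix $G\subset\mathrm{GL}(2,\mathbb C)$ of order $k$, with $s$ irreducible representations. Put $S=\mathbb C[x,y]$, $\mathfrak m=(x,y)$ and $A=S\rtimes G$. Let $\pi\colon\mathbb A^2\to X=\operatorname{Spec}S^G$ be the quotient map. A *module* is a finitely generated $A$-module, that is, a $G$-equivariant coherent sheaf. Unadorned Hom and Ext are taken over $A$.

For $Q$ of finite length, set $\chi(M,Q)=\sum(-1)^i\dim\operatorname{Ext}^i(M,Q)$. This number is constant in connected flat families of $Q$. Scaling the action of $x,y$ to zero, we see that it depends on $Q$ only as a representation of $G$. Computing on a general free orbit gives
$$\chi(M,F)=\operatorname{rk}_S M\qquad\text{for every constellation }F.\tag{2.1}$$
If $\omega$ is the character of $dx\wedge dy$, Serre duality reads
$$\operatorname{Ext}^i(Q,M)\cong\operatorname{Ext}^{2-i}(M,Q\otimes\omega)^*.\tag{2.2}$$

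**Definition 2.1.** Let $R(G)$ be the representation ring and let $\Theta=\{\theta\in\operatorname{Hom}_{\mathbb Z}(R(G),\mathbb Q)\mid\theta(\mathbb C[G])=0\}$. A constellation is *$\theta$-stable* if $\theta(Q)<0$ for each of its nonzero proper quotients $Q$. It is *$\theta$-semistable* if the weak inequalities hold. The condition $\theta$ is *generic* if the two notions agree.

**Theorem 2.2** ([Is, Theorem 3 and Proposition 1]). *Let $\theta$ be generic and let $Y=\mathcal M_\theta$. Let $\mathcal R$ be a tautological bundle, that is, a universal family viewed as a rank $k$ bundle on $Y$ with an action of $A$.*

1. *The morphism $\varepsilon\colon Y\to X$ is a projective resolution.*
2. *The functor $\Phi=\mathbf R\Gamma(Y,\mathcal R\otimes-)\colon D^b(Y)\to D^b(A)$ is fully faithful.*
3. *The rational pluricanonical form $(dx\wedge dy)^{\otimes k}$ has order at most $0$ along every exceptional curve.*

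The bundle $\mathcal R$ is unique up to tensoring by a line bundle. We write $F_q=\Phi(\mathcal O_q)$ for its fibre at $q\in Y$. Since $\varepsilon$ commutes with the scaling action of $\mathbb C^*$, the exceptional curves $E_1,\dots,E_r$ lie over the origin. They are smooth and rational, because $X$ has rational singularities. We allow $r=0$.

**Lemma 2.3.** *Taking degrees on the $E_i$ gives $\operatorname{Pic}Y\cong\mathbb Z^r$. A vector bundle $\mathcal E$ on $Y$ is globally generated if and only if every $\mathcal E|_{E_i}$ is, and in that case it has no higher cohomology.*

*Proof.* The first statement holds after completing $X$ at the origin [Li, Theorem 12.1 and Lemma 14.3]. Completion does not change the class group of $X$, which is the group of linear characters trivial on reflections. By the exact sequence $0\to\bigoplus\mathbb ZE_i\to\operatorname{Pic}Y\to\operatorname{Cl}X\to0$, it does not change $\operatorname{Pic}Y$ either.

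Globally generated sheaves have no higher cohomology, since $H^1(\mathcal O_Y)=0$ and the fibres of $\varepsilon$ have dimension at most one.

Suppose that all $\mathcal E|_{E_i}$ are globally generated, and fix $i$. By [La, Theorem 4.2] there are cycles $E_i=Z_1<\dots<Z_m=Z$ such that $Z$ is the fundamental cycle and each $Z_{j+1}-Z_j$ is a curve $E$ with $Z_j\cdot E=1$. As $-Z$ is nef, each $\mathcal O(-E_i)/\mathcal O(-nZ)$ is filtered by line bundles of degree at least $-1$ on exceptional curves. The theorem on formal functions gives $H^1(\mathcal E(-E_i))=0$. Hence $\mathcal E$ is generated along $E_i$. Away from the exceptional locus it is generated because $X$ is affine. ∎

For $Q$ of finite length, put $\Psi(Q)=Q^*\otimes^{\mathbf L}_A\mathcal R$. This is a complex of vector bundles on $Y$ in degrees $-2,-1,0$. For $q\in Y$ and a line bundle $H$ we have
$$\Psi(Q)\otimes^{\mathbf L}\mathcal O_q\cong\mathbf R\mathrm{Hom}(F_q,Q)^*,\qquad \mathbf R\Gamma(\Psi(Q)\otimes H)\cong\mathbf R\mathrm{Hom}(\Phi(H),Q)^*.\tag{2.3}$$

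**Lemma 2.4.** *Let $C$ be the open convex cone of all $\theta'\in\Theta$ for which every $F_q$ is $\theta'$-stable. Each $\theta'\in C$ is generic, and its stable constellations are exactly the $F_q$.*

*Proof.* We claim that every constellation $F$ receives a nonzero map from some $F_q$. Otherwise (2.3) shows that $\Psi(F)=\mathcal N[1]$, where $\mathcal N$ has proper support and projective dimension at most one. So $\mathcal N$ is zero or pure of dimension one. But (2.1) and (2.3) give $\chi(\mathcal N\otimes H)=-1$ for every line bundle $H$, which is impossible.

If $F$ is $\theta'$-semistable, a nonzero map $F_q\to F$ is an isomorphism. ∎

These cones therefore partition $\Theta^{\rm gen}$. They are the *chambers*, and we write $\mathcal M_C$ for the moduli space of the chamber $C$.

**Lemma 2.5.** *If the sets of $C$-stable and of $C'$-stable constellations differ in finitely many elements, then $C=C'$.*

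*Proof.* The constellations stable for both chambers form an open subscheme with finite complement in both $\mathcal M_C$ and $\mathcal M_{C'}$. These are smooth surfaces, proper over $X$ and isomorphic in codimension one, so they are isomorphic. After a twist, the two universal families agree off a finite set. Hence they agree everywhere. ∎

## 3. Rigid ideals and tautological bundles

For subgroups of $\mathrm{SL}(2,\mathbb C)$, Sekiya and Yamaura [SY] related the chambers to tilting modules. We use rigid modules of rank one instead.

**Definition 3.1.** A *rigid ideal* is a module $K$, torsion free of rank one over $S$, with $\operatorname{Ext}^1(K,K)=0$. We consider rigid ideals up to isomorphism, and we define $\theta_K\in\Theta$ by
$$\theta_K(Q)=\dim Q-k\,\chi(K,Q).$$

Passing to the double dual, we can write $K=I\otimes\lambda$ uniquely, where $I\subset S$ is a $G$-invariant ideal of finite colength and $\lambda$ is a linear character. One has $\operatorname{Ext}^1_S(I,I)\cong\operatorname{Hom}_S(I,S/I)$, the tangent space to the smooth Hilbert scheme of points of $\mathbb A^2$. So $K$ is rigid exactly when $I$ is an isolated fixed point of $G$.

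**Proposition 3.2.** *Let $K$ be a rigid ideal.*

1. *The condition $\theta_K$ is generic.*
2. *A constellation $F$ is $\theta_K$-stable if and only if it is a quotient of $K$. In that case $\operatorname{Hom}(K,F)=\mathbb C$.*
3. *The space $\mathcal M_{\theta_K}$ is the Quot scheme $\operatorname{Quot}^G(K)$ of constellation quotients of $K$. The universal quotient is $\widetilde K=\varepsilon^*\pi_*K/\mathrm{torsion}$.*

*Proof.* If $0<\dim Q<k$, then $\theta_K(Q)\not\equiv0\pmod k$. This proves (1).

The module $K$ has projective dimension at most one, so $\operatorname{Ext}^1(K,-)$ is right exact and vanishes on every quotient $Q$ of $K$. If $0<\dim Q<k$, we get $\chi(K,Q)=\dim\operatorname{Hom}(K,Q)\ge1$, and so $\theta_K(Q)<0$. Hence every constellation quotient $F$ of $K$ is stable, and $\mathbf R\mathrm{Hom}(K,F)=\mathbb C$ by (2.1).

Conversely, let $F$ be stable. By (2.1) there is a nonzero map $K\to F$. If its image were proper, $\theta_K$ would be negative on it, contradicting stability. This proves (2).

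For a flat family $\mathcal F$ of stable constellations, base change now shows that $\mathcal L=\mathcal Hom_A(K,\mathcal F)$ is a line bundle and that $K\otimes\mathcal L\to\mathcal F$ is surjective. This identifies the two moduli functors. The universal quotient is a vector bundle of rank $k$ and is a quotient of the rank $k$ sheaf $\varepsilon^*\pi_*K$. It therefore equals $\widetilde K$. ∎

**Proposition 3.3.** *Let $C$ be a chamber and let $Y=\mathcal M_C$. The maps $K\mapsto\widetilde K$ and $\mathcal R\mapsto\Gamma(Y,\mathcal R)$ are inverse bijections between the rigid ideals with $\theta_K\in C$ and the globally generated tautological bundles on $Y$.*

*Proof.* Let $\mathcal R$ be globally generated. Then $K'=\Gamma(Y,\mathcal R)=\Phi(\mathcal O_Y)$ is torsion free of rank one, and $\operatorname{Ext}^1(K',K')=H^1(\mathcal O_Y)=0$. Every $F_q$ is a quotient of $K'$. Hence $\theta_{K'}\in C$ and $\widetilde{K'}=\mathcal R$.

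Now let $K$ be rigid with $\theta_K\in C$, and take $\mathcal R=\widetilde K$. The natural map $K\to K'$ is injective, and its cokernel $Q$ is supported at the origin. We must show that $Q=0$.

We have $\operatorname{Hom}(K,K')=\Gamma(Y,\mathcal Hom_A(K,\mathcal R))=S^G=\operatorname{Hom}(K,K)$. Rigidity then gives $\operatorname{Hom}(K,Q)=0$. As $F_q$ is a quotient of $K$, we get $\operatorname{Hom}(F_q,Q)=0$ for all $q$.

By (2.2) and full faithfulness, both spaces
$$\operatorname{Hom}(K',F_q\otimes\omega)\cong\operatorname{Ext}^2_Y(\mathcal O_q,\mathcal O_Y)^*,\qquad\operatorname{Hom}(F_q,F_q\otimes\omega)\cong\operatorname{Ext}^2_Y(\mathcal O_q,\mathcal O_q)^*$$
are one-dimensional. So every map $K'\to F_q\otimes\omega$ factors through $K'\to F_q$. Such a map is zero if it kills $K$, because $K\to F_q$ is surjective. Thus $\operatorname{Ext}^2(F_q,Q)\cong\operatorname{Hom}(Q,F_q\otimes\omega)^*=0$.

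Finally $\chi(F_q,Q)=\chi(Q,F_q\otimes\omega)=0$, so $\mathbf R\mathrm{Hom}(F_q,Q)=0$ for all $q$. By (2.3) we get $\Psi(Q)=0$, and then $\operatorname{Hom}(K',Q)=0$. Hence $Q=0$. ∎

**Definition 3.4.** A rigid ideal $K$ is *reduced* if the restriction of $\widetilde K$ to each exceptional curve has a trivial direct summand.

**Theorem 3.5.** *Let $G\subset\mathrm{GL}(2,\mathbb C)$ be finite. For each chamber $C$ there is exactly one reduced rigid ideal $K_C$ with $\theta_{K_C}\in C$, and $C\mapsto K_C$ is a bijection from the chambers to the reduced rigid ideals. Moreover $\mathcal M_C\cong\operatorname{Quot}^G(K_C)$, with tautological bundle $\varepsilon^*\pi_*K_C/\mathrm{torsion}$.*

*Proof.* To a tautological bundle $\mathcal R$ attach the vector whose $i$-th entry is the least degree of a line bundle summand of $\mathcal R|_{E_i}$. By Lemma 2.3 this is a bijection from the tautological bundles onto $\mathbb Z^r$, and the globally generated ones correspond to $\mathbb N^r$. By Proposition 3.3, the rigid ideals with $\theta_K\in C$ are thus indexed by $\mathbb N^r$, and only the zero vector gives a reduced one. The rest is Proposition 3.2. ∎

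## 4. The abelian case

In this section $G$ is diagonal, and we write the group $\operatorname{Irr}(G)$ additively. The *label* $[\mu]$ of a Laurent monomial $\mu$ is its character. Put
$$\xi=[x],\qquad\eta=[y],\qquad\delta=\xi+\eta .$$
Thus $\delta=0$ exactly when $G\subset\mathrm{SL}(2,\mathbb C)$. Let $L$ be the group of Laurent monomials with label $0$.

### 4.1. Rigid stairs

We use an infinite version of the stairs of [Gr]. The idea of reading the boundary of a partition as a labelled walk is due to Loehr and Warrington [LW]; see also [Vi].

A *stair* is a sequence $\Gamma=(m_n)_{n\in\mathbb Z}$ of Laurent monomials, taken up to a shift of the index, in which the step at each time $n$ is either *horizontal*, $m_{n+1}=xm_n$, or *vertical*, $m_{n+1}=y^{-1}m_n$. A stair meets each diagonal $\mu(xy)^{\mathbb Z}$ exactly once. Let $K_\Gamma$ be the $S$-module it generates. The monomials of $K_\Gamma$ are the $(xy)^jm_n$ with $j\ge0$.

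Call $\Gamma$ *finite* if its steps are vertical for $n\ll0$ and horizontal for $n\gg0$. Isolated fixed points of $G$ are fixed by the torus $(\mathbb C^*)^2$. So every rigid ideal is $K_\Gamma$ for a finite stair $\Gamma$, unique up to multiplication by $L$. We call $\Gamma$ *rigid* or *reduced* if $K_\Gamma$ is.

**Lemma 4.1.** *A finite stair is rigid if and only if it satisfies the following condition.*

> **(R)** *No horizontal step is followed, at any later time, by a vertical step with the same initial label or the same final label.*

*Proof.* Up to a monomial factor, $K_\Gamma$ is the ideal of a partition. The boxes of the partition correspond to the pairs $i<j$ such that step $i$ is horizontal and step $j$ is vertical. If the box has arm $a$ and leg $l$, then
$$m_j/m_i=x^{a+1}y^{-l},\qquad m_{j+1}/m_{i+1}=x^ay^{-l-1}.$$
Up to inversion, these are the two weights that the box contributes to the tangent space of the Hilbert scheme ([ES], [Na, Proposition 5.8]). Rigidity means that none of the weights lies in $L$. ∎

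### 4.2. Loops and exceptional curves

Fix a rigid stair $\Gamma$, and let $K=K_\Gamma$ and $Y=\operatorname{Quot}^G(K)$. The surface $Y$ is toric. Its boundary is a chain of curves, whose two ends dominate the images of the coordinate axes and whose other members are the exceptional curves.

A *loop* is an interval $\gamma=[a,b]$, with $a<b$, which is minimal subject to $[m_a]=[m_b]$. It is *bent* if it contains steps of both kinds. Put $\ell=b-a$ and $u=m_b/m_a\in L$. Let $\widetilde\gamma=(w_n)$ be the periodic stair with $w_n=m_n$ on $[a,b]$ and $w_{n+\ell}=uw_n$.

**Lemma 4.2.** *We have $K\subset K_{\widetilde\gamma}$, and the set*
$$J_\gamma=\{n\mid w_n=m_n\}=\{n\mid w_n\in K\}$$
*is an interval. If $J_\gamma$ has a left end, then $\Gamma$ arrives there vertically and $\widetilde\gamma$ horizontally. If it has a right end, then $\Gamma$ leaves it horizontally and $\widetilde\gamma$ vertically.*

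*Proof.* Write $m_n=(xy)^{\kappa_n}w_n$. At each step, $\kappa$ increases by one if $\Gamma$ is horizontal and $\widetilde\gamma$ is vertical, decreases by one in the opposite case, and is otherwise unchanged. Every step of $\widetilde\gamma$ occurs in $\Gamma$, with the same labels, between $a$ and $b$.

So after time $b$, condition (R) forbids $\kappa$ to pass from $0$ to $-1$ or from $1$ to $0$. Before time $a$, it forbids $\kappa$ to pass from $-1$ to $0$ or from $0$ to $1$. Hence $\kappa\ge0$ and its zero set is an interval. All the statements follow. ∎

The labels in one period of $\widetilde\gamma$ are distinct. So, for $l\in L$, the stair $l\widetilde\gamma$ is disjoint from $\widetilde\gamma$ unless $l\in u^{\mathbb Z}$. Disjoint stairs cannot cross, so the modules $lK_{\widetilde\gamma}$ are totally ordered by inclusion. Therefore $L/u^{\mathbb Z}$ is infinite cyclic, generated by some $t$ with $tK_{\widetilde\gamma}\subsetneq K_{\widetilde\gamma}$. Define
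$$h(\mu)=\max\{j\mid\mu\in t^jK_{\widetilde\gamma}\}.$$
This function has the following properties.

- It does not decrease under multiplication by $x$ or $y$.
- For $l\in L$, the difference $h(l\mu)-h(\mu)$ depends only on $l$. It defines a homomorphism $L\to\mathbb Z$ with kernel $u^{\mathbb Z}$.
- It vanishes on $\widetilde\gamma$ and is nonnegative on $K$.
- We have $h(\mu)=h(\mu/xy)$ unless $[\mu]$ is a label of $\gamma$.

With the convention $0^0=1$, let $F_\gamma$ be the constellation with basis $(e_\rho)_{\rho\in\operatorname{Irr}(G)}$ and
$$xe_{[\mu]}=0^{h(x\mu)-h(\mu)}e_{[x\mu]},\qquad ye_{[\mu]}=0^{h(y\mu)-h(\mu)}e_{[y\mu]}.$$

**Lemma 4.3.** *The map $K\to F_\gamma$, $\mu\mapsto0^{h(\mu)}e_{[\mu]}$, is surjective. The closure $E_\gamma\subset Y$ of the torus orbit of $F_\gamma$ is a boundary curve. The exceptional curves are exactly the $E_\gamma$ with $\gamma$ bent.*

*Proof.* Order the loops by their starting times. Let $\gamma=[a,b]$ and $\gamma'=[a',b']$ be consecutive, with functions $h$ and $h'$. The labels $[m_n]$ for $a<n<b'$ are distinct, since a repetition would give a loop between $\gamma$ and $\gamma'$.

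For $b<n<b'$ we therefore have $0\le h(m_n)=h(m_n/xy)\le h(m_{n-1})$. For $a<n<a'$ we have $0\le h'(m_n)=h'(m_n/xy)\le h'(m_{n+1})$. Hence
$$h(m_n)=h'(m_n)=0\qquad\text{for }a<n<b'.\tag{4.1}$$

For $(\alpha,\beta)\in\mathbb C^2$, define a constellation $F(\alpha,\beta)$ by
$$xe_{[\mu]}=\alpha^{h(x\mu)-h(\mu)}\beta^{h'(x\mu)-h'(\mu)}e_{[x\mu]}$$
and the same formula for $y$. Then $\mu\mapsto\alpha^{h(\mu)}\beta^{h'(\mu)}e_{[\mu]}$ is a homomorphism $K\to F(\alpha,\beta)$. By (4.1), its image contains $e_\rho$ for every label $\rho$ of $\gamma$ or $\gamma'$. For any other label, $xy\,e_{\rho-\delta}=e_\rho$. Every coset of $\langle\delta\rangle$ contains a label of $\gamma$, because every diagonal meets $\widetilde\gamma$. So the map is surjective, and we obtain a morphism $\mathbb A^2\to Y$.

We have $F(0,1)=F_\gamma$ and $F(1,0)=F_{\gamma'}$. For $\beta\ne0$, extend the character $l\mapsto\beta^{h'(l\mu)-h'(\mu)}$ of $L$ to all Laurent monomials. After rescaling the basis, this exhibits $F(0,\beta)$ as a torus translate of $F_\gamma$. The same holds for $F(\alpha,0)$ and $F_{\gamma'}$. Hence $F(0,0)\in E_\gamma\cap E_{\gamma'}$.

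The element $xy$ is not invertible on $F_\gamma$, so $F_\gamma$ lies on the boundary. The structure constants joining $e_{[w_n]}$ and $e_{[w_{n+1}]}$ are nonzero. Their product over a period, with exponent $1$ for $x$ and $-1$ for $y$, is an isomorphism invariant, and the torus scales it by $u\ne1$. So $E_\gamma$ is a curve.

If $\gamma$ is bent, then $x$ and $y$ are nilpotent on $F_\gamma$, and $E_\gamma$ is exceptional. If $\gamma$ is vertical or horizontal, then $y$ or $x$ respectively is invertible, and $E_\gamma$ is the corresponding end of the chain. Both cases occur, as $\Gamma$ is finite. The union of the $E_\gamma$ is connected and contains both ends, so it is the whole chain. ∎

**Lemma 4.4.** *The stair $\Gamma$ is reduced if and only if $|J_\gamma|<2\ell$ for every bent loop $\gamma$, where $\ell$ is the length of $\gamma$.*

*Proof.* The globally generated bundle $\widetilde K|_{E_\gamma}$ has a trivial summand exactly when its dual has a nonzero section. Such sections are the linear forms on $K$ that factor through $K\to F_q$ for all $q\in E_\gamma$. They form a finite-dimensional torus-stable space. This space is nonzero exactly when it contains the coefficient functional of a single monomial $\mu\in K$.

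By torus invariance, it is enough to test such a functional on $F_\gamma$. It factors through $F_\gamma$ exactly when $h(\mu)=0$ and $\mu$ is the only element of $\mu u^{\mathbb Z}$ in $K$.

If $|J_\gamma|<2\ell$, some $w_n$ has this property. If $|J_\gamma|\ge2\ell$, every $w_n$ has two $u$-translates in $K$. The same then holds for every $\mu$ with $h(\mu)=0$, since $\mu$ is a multiple of some $w_n$. ∎

### 4.3. Admissible sequences

Let $\sigma(\Gamma)=(\sigma_1,\dots,\sigma_e)$ list the labels that $\Gamma$ leaves horizontally, in order of first horizontal departure. Let $n_1<\dots<n_e$ be the times of these first departures.

**Proposition 4.5.** *A rigid stair is reduced if and only if, for each $j\ge2$, the label $\sigma_j$ does not occur strictly between the times $n_{j-1}$ and $n_j$.*

*Proof.* Suppose that $\sigma_j$ does occur there. Let $a$ be the last such time and let $b=n_j$. Between $n_{j-1}$ and $n_j$, each step is determined by its initial label. So no label repeats strictly between $a$ and $b$, and $\gamma=[a,b]$ is a loop. Its first step is vertical. If all its steps were vertical, then $J_\gamma$ would have no left end by Lemma 4.2, contradicting the horizontal step at time $n_{j-1}$. So $\gamma$ is bent.

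Assume that $J_\gamma$ has a left end $p>a-\ell$. Then $\Gamma$ enters the label $[m_p]$ vertically at time $p$ and horizontally at time $p+\ell\in(a,b]$, with no visit in between. This horizontal step is not a first horizontal departure. So $[m_p]$ was entered horizontally at an earlier time, necessarily before $p$. This contradicts (R). Hence $J_\gamma\supset[a-\ell,b]$, and $\Gamma$ is not reduced.

Conversely, let $\gamma$ be bent, with $J_\gamma=[p,p']$ and $|J_\gamma|\ge2\ell$. The steps of $\widetilde\gamma$ at times $p-1$ and $p'$ differ, so $|J_\gamma|\ne2\ell$ and $p'-p\ge2\ell$. The label $[m_{p'}]$ is left vertically at time $p'-\ell$, and horizontally at its next visit, at time $p'$. So $p'=n_j$ for some $j$. The steps at times in $[p'-\ell,p')$ repeat earlier ones, and one of them is horizontal. Hence $j\ge2$ and $n_{j-1}<p'-\ell$, while $\sigma_j$ occurs at time $p'-\ell$. ∎

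**Definition 4.6.** Let $(\sigma_1,\dots,\sigma_j)$ be a sequence of distinct labels, and put $P=\{\sigma_1,\dots,\sigma_j\}$. Its *walk* starts at $\sigma_j$. From a label $\rho$, the walk

- moves to $\rho+\xi$ if $\rho\in P$;
- stops if $\rho\in(P+\delta)\smallsetminus P$;
- moves to $\rho-\eta$ otherwise.

The *successors* of the sequence are the labels outside $P$ that the walk visits. A nonempty sequence is *admissible* if each term after the first is a successor of the sequence preceding it, and the whole sequence has no successor.

**Theorem 4.7.** *Let $G\subset\mathrm{GL}(2,\mathbb C)$ be finite abelian. For a chamber $C$, write $K_C=K_\Gamma$. Then $C\mapsto\sigma(\Gamma)$ is a bijection from the chambers to the admissible sequences.*

*Proof.* A horizontal step from $\rho$ and a vertical step from $\rho+\delta$ have the same final label. So (R) says exactly this: once the labels in $P$ have been left horizontally, no label in $P\cup(P+\delta)$ is left vertically.

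By Proposition 4.5, a reduced stair therefore has the following form. It is vertical until time $n_1$. From time $n_j$ it follows the walk of $(\sigma_1,\dots,\sigma_j)$ until its first visit to $\sigma_{j+1}$. Thus $\sigma_{j+1}$ is a successor.

Suppose that the last vertical step ends at the label $\rho$. All later steps are horizontal, so $\rho-\xi$ is later left horizontally. By (R), this had not happened before. Hence all steps from time $n_e$ on are horizontal. It follows that $\sigma(\Gamma)$ has no successor, and that it determines $\Gamma$ up to $L$.

Conversely, this recipe turns any admissible sequence into a finite stair satisfying (R) and the condition of Proposition 4.5. We conclude by Theorem 3.5. ∎

**Proposition 4.8.** *If $\delta\ne0$, then $N(G)\le2\cdot8^k\lfloor2k/3\rfloor!$.*

*Proof.* Let $\Gamma$ be reduced. Let $a(\rho)$ be the last time at which $\rho$ is left vertically, and $b(\rho)$ the first time at which it is left horizontally. Set these to $-\infty$ and $+\infty$ respectively when there is no such time. Condition (R) says that
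$$a(\rho)<b(\rho),\qquad a(\rho+\delta)<b(\rho).$$
Call $\rho$ *tied* if $b(\rho)=\infty$, or if it has a *partner* $\rho'=\rho\pm\delta$ with $a(\rho)<b(\rho')<b(\rho)<\infty$.

We claim that at most $8^kf!$ reduced stairs have $f$ or fewer untied labels. For each label, record one of four types: untied, never left horizontally, with chosen partner $\rho+\delta$, or with chosen partner $\rho-\delta$. Record also the positions of the untied labels in $\sigma(\Gamma)$, and their order. These data determine $\sigma(\Gamma)$ inductively. Indeed, $\sigma_1$ is untied, and a tied term $\sigma_{j+1}$ is the first successor along the walk whose chosen partner lies in $\{\sigma_1,\dots,\sigma_j\}$. This proves the claim.

Exchange the names of $x$ and $y$ and read $\Gamma$ backwards. This gives a reduced stair $\Gamma'$ of the same module, whose times are
$$a'(\rho+\xi)=-1-b(\rho),\qquad b'(\rho+\xi)=-1-a(\rho+\delta).$$
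Let $T$ and $T'$ be the numbers of tied labels of $\Gamma$ and $\Gamma'$. For each $\rho$ there are two cases.

- Suppose $a(\rho+\delta)\le a(\rho)$. As $\delta\ne0$, either $a(\rho+\delta)=-\infty$ or the inequality is strict. Then $\rho+\xi$ is tied in $\Gamma'$, with partner $\rho+\xi-\delta$ when $a(\rho+\delta)$ is finite.
- Otherwise $a(\rho)<a(\rho+\delta)<\min\{b(\rho),b(\rho+\delta)\}$. Then $\rho$ or $\rho+\delta$ is tied in $\Gamma$.

Hence $T'+2T\ge k$. So $\Gamma$ or $\Gamma'$ has at most $2k/3$ untied labels, and the claim gives the bound. ∎

## 5. The non-abelian case

In this section $G$ is non-abelian. We show that a chamber is determined by a linear character and a short vector of $R(G)$.

Let $Z\subset G$ be the subgroup of scalars, and put $z=|Z|$. The group $G/Z\subset\mathrm{PGL}(2,\mathbb C)$ is not cyclic. So it has three special orbits on $\mathbb P^1$, with stabilizers of orders
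$$(n_1,n_2,n_3)=(2,2,n),\ (2,3,3),\ (2,3,4)\ \text{ or }\ (2,3,5).$$
The stabilizer in $G$ of a line is abelian. Counting, up to conjugacy, the pairs formed by a non-scalar element and one of its eigenlines gives $2(s-z)=z\sum(n_j-1)$. So $s/k$ equals $\frac{n+3}{4n}$, $\frac7{24}$, $\frac16$ or $\frac3{40}$ respectively. In particular,
$$\tfrac{3}{40}k\le s\le\tfrac12k,\qquad\text{unless }G/Z\cong(\mathbb Z/2)^2,\text{ in which case }s=\tfrac58k.\tag{5.1}$$
If $G/Z$ contains $(\mathbb Z/2)^2$, then lifts of its two generators anticommute, so $z$ is even.

### 5.1. A bound for the exceptional curves

Let $l$ be a general linear form. For a chamber $C$, put
$$B(C)=\sum_{i=1}^r\operatorname{ord}_{E_i}\Big(\prod_{g\in G}g\cdot l\Big).$$
Let $B$ be the maximum of $B(C)$ over all chambers. To bound it we match curves with conjugacy classes, in the manner of Ito and Reid [IR].

**Lemma 5.1.** *We have $B\le ks/4$. If $G/Z\cong(\mathbb Z/2)^2$, then also $B\le4+\frac38(z+2)^2$.*

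*Proof.* Put $\alpha(g)=\alpha$ if $g$ acts on linear forms with eigenvalues $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$, where $0<\alpha\le\beta$ and $\alpha+\beta\le1$. Put $\alpha(g)=0$ for all other $g$.

Let $E$ be an exceptional curve, and extend $\operatorname{ord}_E$ to a $\mathbb Q$-valued valuation $v$ of $\mathbb C(x,y)$. The curve $E$ contributes $k\,v(\mathfrak m)$ to $B(C)$. By Theorem 2.2(3) and the ramification formula, the log discrepancy $a(v)$ of $v$ over $\mathbb A^2$ is at most $1$.

The inertia group of $v$ has a generator $g$ that multiplies each eigenfunction $f$ by $e^{2\pi iv(f)}$, and multiplies $dx\wedge dy$ by $e^{2\pi ia(v)}$. Choose eigencoordinates $x,y$ for $g$. Then $a(v)-v(x)-v(y)$ is an integer smaller than $1$. It is also the log discrepancy of $v$ for the toric pair $(\mathbb A^2,\{xy=0\})$. So it is zero, and $v$ is monomial in $x,y$.

Thus $g$ determines $v$, and $v(\mathfrak m)=\alpha(g)$. Different curves give different conjugacy classes, so
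$$B(C)\le k\sum_{[g]}\alpha(g).$$
If $g$ is scalar, then $v=\frac1z\operatorname{ord}_{\mathfrak m}$. So scalar classes contribute at most $k/z$ to $B(C)$.

Suppose $z=1$. Then $G$ is a dihedral reflection group of order $2n$ with $n$ odd, and $\sum_{[g]}\alpha(g)=(n^2-1)/8n\le s/4$.

Suppose $z\ge2$. Multiplication by $Z$ permutes the conjugacy classes, so it suffices to show that $\sum_{\zeta\in Z}\alpha(\zeta g)\le z/4$ for each $g$. Put
$$f(T)=\sum_{j\ge0}\max\{T-j/z,\,0\}.$$
The function $f$ is convex, $f(0)=0$, and $f(T)\le(2zT+1)^2/8z$.

Let $g$ be non-scalar, with ratio of eigenvalues $e^{2\pi i\tau}$, where $0<\tau<1$. The elements $\zeta g$ with $\alpha(\zeta g)>0$ form two families, according to which eigenline carries the smaller angle. Within each family, the values of $\alpha$ are distinct and congruent modulo $1/z$. They are at most $\tau/2$ in one family and at most $(1-\tau)/2$ in the other. Hence
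$$\sum_{\zeta\in Z}\alpha(\zeta g)\le f\big(\tfrac\tau2\big)+f\big(\tfrac{1-\tau}2\big)\le f\big(\tfrac12\big).$$
The bound $f(1/2)$ also holds for scalar $g$. Finally $f(1/2)\le z/4$: this is an equality for $z=2$, and it follows from $f(1/2)\le(z+1)^2/8z$ for $z\ge3$.

If $G/Z\cong(\mathbb Z/2)^2$, then $k=4z$, and there are $3z/2$ non-scalar classes, all with $\tau=1/2$. So $B\le4+3kf(1/4)\le4+\frac38(z+2)^2$. ∎

### 5.2. The vector attached to a chamber

The next argument uses general presentations, in the spirit of Derksen and Fei [DF].

**Lemma 5.2.** *Let $K$ be a rigid ideal, and let $P_0,P_1$ be modules of finite length. The set*
$$U_K=\{f\in\operatorname{Hom}(P_1,P_0)\mid\operatorname{coker}f\text{ is a quotient of }K\}$$
*is Zariski open.*

*Proof.* Take a projective resolution $0\to Q_1\xrightarrow{d}Q_0\to K\to0$. The linear map
$$\operatorname{Hom}(Q_0,P_0)\oplus\operatorname{Hom}(Q_1,P_1)\to\operatorname{Hom}(Q_1,P_0),\qquad(a,b)\mapsto ad-fb,$$
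has cokernel $\operatorname{Ext}^1(K,\operatorname{coker}f)$. So $U_K$ lies in the open set where this map is surjective. Over that set, the kernels form a vector bundle. The locus in this bundle where $(a,f)\colon Q_0\oplus P_1\to P_0$ is surjective is open, and $U_K$ is its image. ∎

Fix a chamber $C$. Write $K_C=I\otimes\lambda(C)$ and $\mathcal R=\widetilde{K_C}$. By Lemma 2.3 and Bertini's theorem, there is a smooth curve $D\subset\mathcal M_C$, without exceptional components, that meets each $E_i$ transversally in one general point. If $r=0$, take $D=\emptyset$. Put
$$K=\Gamma(\mathcal R(D)),\qquad M=\Gamma(\mathcal R(D)|_D)=\Phi(\mathcal O_D(D)).$$
Then $K$ is a rigid ideal with $\theta_K\in C$. Since $H^1(\mathcal R)=0$, the module $M$ is a quotient of $K$.

The module $M$ is zero or Cohen–Macaulay of dimension one. So it has a minimal equivariant resolution at the origin,
$$0\to S_{\mathfrak m}\otimes W_1\to S_{\mathfrak m}\otimes W_0\to M_{\mathfrak m}\to0 .$$
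The determinant of $l$ acting on $\mathcal R$ is $\prod_g g\cdot l$, as one checks on free orbits. Therefore
$$\dim W_1=\dim W_0\le\dim M_{\mathfrak m}/lM_{\mathfrak m}=B(C).\tag{5.2}$$
We make one such choice of $D$ for each chamber, and set $c(C)=W_0-W_1\in R(G)$.

**Proposition 5.3.** *A chamber $C$ is determined by the pair $(\lambda(C),c(C))$.*

*Proof.* Let $C$ and $C'$ have the same pair, and use primes for the objects attached to $C'$. After adding identity summands, we may present $M_{\mathfrak m}$ and $M'_{\mathfrak m}$ with the same $W_0$ and $W_1$.

Put $P_i=(S/\mathfrak m^k)\otimes W_i$. The two presentations give points $f_0\in U_K$ and $f_0'\in U_{K'}$ of the vector space $\operatorname{Hom}(P_1,P_0)$. By Lemma 5.2, there is a point $f_1\in U_K\cap U_{K'}$.

Let $E\subset\mathcal M_C$ be an exceptional curve. The ideal $\mathfrak m^k$ kills $\mathcal R|_E$. So each $f\in\operatorname{Hom}(P_1,P_0)$ induces a map
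$$\operatorname{Hom}_G(W_0,\mathcal R|_E)\to\operatorname{Hom}_G(W_1,\mathcal R|_E)$$
between vector bundles of the same rank. Its kernel on the fibre at $q$ is $\operatorname{Hom}(\operatorname{coker}f,F_q)$.

For $f=f_0$ this kernel is $\operatorname{Hom}(M,F_q)$. By full faithfulness, it is nonzero exactly at the point of $D\cap E$. So the determinant is a section of a line bundle of positive degree on $E$. The determinant for $f_1$ is a section of the same line bundle, so it vanishes at some $q\in E$.

We obtain a nonzero map $\operatorname{coker}f_1\to F_q$. It is surjective by Proposition 3.2(2), because $\operatorname{coker}f_1$ is a quotient of $K$. Hence $F_q$ is also a quotient of $K'$, and it is $C'$-stable. Stability is an open condition, so all but finitely many points of $E$ are $C'$-stable. The same holds with $C$ and $C'$ exchanged.

Away from the origin, $K_C$ and $K_{C'}$ both agree with $S\otimes\lambda(C)$. So the stable constellations supported there coincide. Lemma 2.5 gives $C=C'$. ∎

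**Corollary 5.4.** *Let $d_\rho=\dim\rho$, and let $\Delta$ be the sum of the $d_\rho$ over the nontrivial irreducible representations. Then*
$$N(G)\le\frac{|G^{\rm ab}|\,(4B+\Delta)^{s-1}}{(s-1)!\,\prod_\rho d_\rho}\le\frac{\big(k(s+1)\big)^{s-1}}{2\,(s-2)!}.$$

*Proof.* By (5.2), the vector $c(C)=\sum c_\rho\rho$ satisfies $\sum d_\rho c_\rho=0$ and $\sum d_\rho|c_\rho|\le2B$. It is determined by its $s-1$ nontrivial coordinates. The unit cubes centred at the possible vectors lie in the region $\sum_{\rho\neq1}d_\rho|t_\rho|\le2B+\Delta/2$, whose volume is $(4B+\Delta)^{s-1}/\big((s-1)!\prod d_\rho\big)$. Proposition 5.3 gives the first inequality.

For the second, use $4B\le ks$, $\Delta\le k$, $|G^{\rm ab}|\le s-1$ and $\prod d_\rho\ge2$. ∎

## 6. Counting the chambers

**Theorem 6.1.** *If $G\subset\mathrm{GL}(2,\mathbb C)$ has order $k$, then $N(G)\le k!$. Equality holds if and only if $G$ is an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$ or $k=2$.*

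*Proof.* **Case 1: $G$ is abelian.** A sequence of length $j$ has at most $k-j$ successors, so Theorem 4.7 gives $N(G)\le k!$. Every label begins an admissible sequence, so $N(G)\ge k$. This settles $k\le2$.

If $\delta=0$, then $\xi=-\eta$ generates $\operatorname{Irr}(G)$, and every walk visits every label. The admissible sequences are then the $k!$ orderings of $\operatorname{Irr}(G)$.

Conversely, suppose that $k\ge3$ and $N(G)=k!$. Then the one-term sequence $(0)$ has all $k-1$ nonzero labels as successors. They lie in the coset $\xi+\langle\eta\rangle$, so $\eta$ generates $\operatorname{Irr}(G)$. The walk runs along the list
$$\xi,\ \xi-\eta,\ \dots,\ \xi-(k-1)\eta=\delta,$$
which contains each label once, and it returns to $\xi$ on reaching $0$. If $\delta\ne0$, it would never visit $\delta$. Hence $\delta=0$.

**Case 2: $G$ is non-abelian and $G/Z\not\cong(\mathbb Z/2)^2$.** Write $k=2m$, with $m\ge3$. The last bound in Corollary 5.4 increases with $s$, and $s\le m$ by (5.1). Therefore
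$$\frac{k!}{N(G)}\ge R_m:=\frac{2\,(2m)!\,(m-2)!}{\big(2m(m+1)\big)^{m-1}}.$$
We have $R_3=5/2$ and
$$\frac{R_{m+1}}{R_m}=\frac{(2m+1)(m-1)}{m+2}\Big(\frac m{m+2}\Big)^{m-1}.$$
For $m=3,4,5$ this ratio is $\frac{126}{125}$, $\frac43$ and $\frac{27500}{16807}$. For $m\ge6$ it exceeds $\frac{65}8e^{-2}>1$. So $N(G)<k!$.

**Case 3: $G/Z\cong(\mathbb Z/2)^2$.** Write $z=2j$, so that $k=8j$ and $s=5j$. The group has an abelian subgroup of index two. So it has $4j$ linear characters and $j$ irreducible representations of dimension two, and $\Delta=6j-1$.

If $j=1$, the regular representation has $46$ nonzero proper subrepresentations up to isomorphism, forming $23$ complementary pairs. They define $23$ hyperplanes in the four-dimensional space $\Theta$, and each chamber contains a region of this arrangement. Thus
$$N(G)\le\sum_{i\le4}\binom{23}i=10903<8!.$$

If $j\ge2$, Lemma 5.1 gives $4B+\Delta\le6j^2+18j+21\le21j^2$. By Corollary 5.4,
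$$N(G)\le\frac{4j\,(21j^2)^{5j-1}}{2^j\,(5j-1)!}\le\frac{(21j^2)^{5j}}{2j\,(5j)!}.$$
Using $n!\ge\sqrt{2\pi n}\,(n/e)^n$ and $8^85^5/(e^{13}21^5)>1/35$, we obtain
$$\frac{k!}{N(G)}>78j^2\Big(\frac{j^3}{35}\Big)^j .$$
The right side exceeds $1$ for $j=2,3$ by direct evaluation, and for $j\ge4$ because $j^3>35$. ∎

**Theorem 6.2.** *If $G$ is not an abelian subgroup of $\mathrm{SL}(2,\mathbb C)$, then $N(G)\le8^kk^{2k/3}$. Moreover, every $G$ with $s$ irreducible representations satisfies $N(G)\le(37s)^s$.*

*Proof.* Suppose that $G$ is abelian. The first bound follows from Proposition 4.8, since $2\lfloor2k/3\rfloor!\le k^{2k/3}$ for $k\ge2$. The second follows from $N(G)\le k!=s!$.

Suppose that $G$ is non-abelian. We have $(s+1)^{s-1}/(s-1)!\le e^{s+1}$ and $e(s-1)/2<k$. So Corollary 5.4 gives $N(G)\le(ek)^s$. Both bounds follow, because $s\le5k/8$ and $k\le40s/3$ by (5.1). ∎

The second bound is optimal up to the constant $37$, even among non-abelian groups. Indeed, a binary dihedral group has $2^{s-2}(s-1)!$ chambers, the order of the Weyl group of type $D_{s-1}$ [Kr, CS].

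We close with some examples. Adding a fixed label to every term preserves admissibility, so it is enough to list the sequences that start with $0$.

**Example 6.3.**

1. For the scalar group of order $k$, take $\xi=\eta=1$ in $\mathbb Z/k$. The only admissible sequence is $(0,1,\dots,k-1)$, so $N(G)=k$.
2. For $G=\frac15(1,2)$, take $\xi=1$ and $\eta=2$. The admissible sequences are $(0,1,2,3,4)$, $(0,4,1,2,3)$ and $(0,2,3,4,1)$, so $N(G)=15$.
3. For $G=\{\operatorname{diag}(\pm1,\pm1)\}$, they are $(0,\xi)$, $(0,\delta,\eta)$ and $(0,\delta,\xi)$, so $N(G)=12$. Up to characters, the ideals $K_C$ are $S$, $\mathfrak m$ and $\mathfrak m^2$.

**Example 6.4.** Let $G=\{\operatorname{diag}(a,b)\mid a^m=(ab)^2=1\}$. Then $k=2m$ and $\delta$ has order two. Every walk runs cyclically through the $m$ cosets of $\langle\delta\rangle$, and it can stop only in a coset that already meets $P$.

By appending the stopping labels as they arise, we can reach any prescribed coset not meeting $P$, without using any other new coset. So the $m$ cosets can make their first appearances in an admissible sequence in any order, and $N(G)\ge(k/2)!$. Hence the exponent $2/3$ in Theorem 6.2 cannot be replaced by a number smaller than $1/2$.
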